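\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\pf}{\textbf{Proof.} }
\begin{document}

\title{Radiation conditions and the Fredholm property inside the spectral bands of a perforated plane with semi-infinite inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for the Helmholtz equation in a double-periodic planar domain with parallel semi-infinite inclusions. Cardone, Durante and Nazarov obtained a Fredholm formulation of index zero for one wide inclusion and for frequencies below the spectrum of the surrounding medium. We obtain such a formulation for inclusions of arbitrary shape and width on the whole spectrum, outside a closed countable set of thresholds. This includes the spectral bands, where waves both travel along the inclusions and radiate into the medium. We prove the limiting absorption principle, the exponential decay of trapped modes and the absence of singular continuous spectrum. In the spectral gaps our radiation condition agrees with the Mandelstam one, which we justify at thresholds too, except for flat bands. An example shows that the main result can fail for non-parallel inclusions.
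\end{abstract}

\section{Introduction}

\subsection{Formulation of the problem}

Let $\mathbb{Q}=\{x\in\mathbb{R}^2:|x_j|<l_j,\ j=1,2\}$ and let $\mathbb{Q}(\alpha)$, $\alpha\in\mathbb{Z}^2$, be the shift of this cell by $(2\alpha_1l_1,2\alpha_2l_2)$. The surrounding medium is an open set $\Omega^\circ\subset\mathbb{R}^2$ invariant under all these shifts, for example a periodically perforated plane. We also take two open sets $\Omega^\pm$ which are $2l_1$-periodic in $x_1$, and an open set $\Omega$, such that for some $\rho>0$
\begin{equation}\label{geom}
\Omega,\ \Omega^+,\ \Omega^-\ \text{coincide with }\Omega^\circ\text{ for }|x_2|>\rho,\qquad
\Omega\ \text{coincides with }\Omega^\pm\text{ for }\pm x_1>\rho .
\end{equation}
No smoothness or connectedness is required. Thus $\Omega$ may contain any finite number of horizontal semi-infinite periodic inclusions and an arbitrary bounded defect. For $\lambda\ge0$ we consider the problem
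\begin{equation}\label{P}
-\Delta u-\lambda u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
The boundary condition means that $u\in H^1_{0,loc}(\Omega)$, that is, $\chi u\in H^1_0(\Omega)$ for all $\chi\in C_c^\infty(\mathbb{R}^2)$. The Dirichlet Laplacians in $\Omega,\Omega^\circ,\Omega^\pm$ are denoted by $A,A^\circ,A^\pm$, and $\sigma^\circ$ is the spectrum of $A^\circ$. Elements of $\ker(A-\lambda)$ are called trapped modes.

Cardone, Durante and Nazarov \cite{CDN} studied the case in which $\Omega^-=\Omega^\circ$ is a perforated plane and $\Omega^+$ is obtained by filling sufficiently many rows of holes. Their main theorem states that problem (\ref{P}) with the Mandelstam radiation condition is Fredholm of index zero. It is proved for $\lambda$ in an interval below $\sigma^\circ$ where the inclusion carries one pair of waves. We extend it as follows.

\begin{itemize}
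\item We define a set $\Theta$ of thresholds in terms of energy fluxes and prove that it is closed and countable (Theorem \ref{Tthr}).
\item For every $\lambda\notin\Theta$, whether or not $\lambda\in\sigma^\circ$, we give a radiation condition which makes (\ref{P}) Fredholm of index zero. The kernel consists of exponentially decaying trapped modes, and the solution is the one selected by limiting absorption (Theorem \ref{Tmain}).
\item The operator $A$ has no singular continuous spectrum. Off thresholds and eigenvalues its resolvent has boundary values between the weights $(1+|x|)^{-\tau}$, $\tau>1/2$ (Theorem \ref{Tlap}).
\item For $\lambda\notin\sigma^\circ$, thresholds included, the Mandelstam formulation is Fredholm if and only if $\lambda$ is not an eigenvalue of $A^+$ or $A^-$ (Theorem \ref{Tgap}).
\end{itemize}

\subsection{Preliminary discussion}

The essential spectrum of semi-infinite open waveguides was described in \cite{CNT}. When $\lambda\notin\sigma^\circ$, only finitely many waves carry energy to infinity, and one can imitate the theory of closed periodic waveguides \cite{NP,FJ}. This is the approach of \cite{CDN}; see \cite{Na} for thin lattices. When $\lambda\in\sigma^\circ$, a continuum of Bloch waves appears, and detaching finitely many waves from a decaying remainder is no longer enough.

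Radiation in the presence of both guided waves and a continuum is understood when the surrounding medium is homogeneous. We refer to \cite{KL,Ki} for periodic layers and their junctions, and to \cite{EM,EMQV} for networks of straight channels. For periodic media without extended defects, the resolvent near the bands was studied in \cite{Ge,GN,Ma}. Junctions of two periodic half-planes are treated in \cite{AFJ} in the presence of absorption. We know of no earlier radiation condition or limiting absorption principle for a semi-infinite inclusion inside the bands of a double-periodic medium.

We replace the exponential weights of \cite{CDN} by an operator weight $e^{-sD}$, where $D$ generates a flow on the torus of Floquet parameters $(\zeta,\xi)$. Complex deformation of these parameters goes back to G\'erard \cite{Ge}, and the use of such generators in Mourre's method \cite{Mo} to G\'erard and Nier \cite{GN}. The passage from a commutator estimate to a deformation of the spectrum is due, in abstract form, to Engelmann, M{\o}ller and Rasmussen \cite{EMR}. Lemma \ref{Ldef} is a version of their result for bounded operators.

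The usual choice of the flow, along the group velocity, in general has an unbounded commutator with an infinite inclusion. The new point is to use a triangular vector field
\begin{equation}\label{field}
v(\zeta,\xi)=(h(\zeta),\,g(\zeta,\xi)),
\end{equation}
for which the commutator is bounded. We show that, for all but countably many $\lambda$, one such field is positive on all Bloch waves and all guided waves at once. No assumption is made on band crossings, on the shape of the Fermi curve or on guided waves embedded in the continuum.

\subsection{Structure of the paper}

Section \ref{s2} reduces (\ref{P}) to a bounded operator and introduces the model problems. Section \ref{s3} deals with operator weights. In Section \ref{s4} we construct the field (\ref{field}) and study the thresholds. Section \ref{s5} contains the solvability theorems and ends with a counterexample and the questions which remain open.

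\section{Model problems}\label{s2}

\subsection{Reduction to a bounded operator}

All functions are extended by zero to the plane. We identify $u$ with the sequence of its restrictions $u_\alpha\in\mathfrak{h}=L^2(\mathbb{Q})$ to the cells, and an operator $T$ with the matrix of its blocks $T(\alpha,\beta)$ acting in $\mathfrak{h}$. Put $|\alpha|=|\alpha_1|+|\alpha_2|$ and
\[
\|u;\cL[\psi]\|^2=\sum_\alpha e^{2\psi(\alpha)}\|u_\alpha;\mathfrak{h}\|^2,\qquad \cL_\gamma=\cL[\gamma|\alpha|].
\]
The scalar product $(\cdot,\cdot)$ of $L^2=L^2(\mathbb{R}^2)$ extends to a duality between $\cL_\gamma$ and $\cL_{-\gamma}$. Norms without a specified space are Hilbert space or operator norms. By $\cF$ we denote the compactly supported functions in $L^2$.

For an open set $\mathcal{O}$ with Dirichlet Laplacian $A_\mathcal{O}$, let $B_\mathcal{O}=-(A_\mathcal{O}+1)^{-1}$, extended by zero to $L^2(\mathbb{R}^2\setminus\mathcal{O})$. We write $B,B^\circ,B^\pm$ for our four sets and always put
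\[
\mu=-(\lambda+1)^{-1}\ne0 .
\]
If $u\in H^1_{0,loc}(\mathcal{O})$ solves $-\Delta u+u=f$ and $\varrho$ is a real compactly supported Lipschitz function, then
\[
\|\nabla(\varrho u)\|^2+\|\varrho u\|^2=\|u\nabla\varrho\|^2+\Re(\varrho f,\varrho u).
\]
Approximating $e^\psi$ by such functions, we obtain for $u=-B_\mathcal{O}f$ the Combes--Thomas type estimate
\begin{equation}\label{CT}
\|e^\psi u\|+\|e^\psi\nabla u\|\le C\|e^\psi f\|\qquad\text{whenever }|\nabla\psi|\le1/2 .
\end{equation}
The same identity with $\varrho$ tending to $e^{-|x|/2}$ gives uniqueness in $\cL_{-\gamma}$ for small $\gamma>0$. Hence $B_\mathcal{O}$ extends to $\cL_{-\gamma}$, and $-B_\mathcal{O}f$ is the only solution in this space.

For a space $X\subset\cL_{-\gamma}$, let $X(\Omega)$ consist of its elements which vanish outside $\Omega$, and let
\[
\cV(X)=\{u\in X(\Omega)\cap H^1_{0,loc}(\Omega):\ \Delta u\in X(\Omega)\}
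\]
carry the graph norm. Here $\Delta u$ is computed in $\Omega$. For the smooth domains of \cite{CDN}, local elliptic estimates identify $\cV(\cL_\gamma)$ with a weighted space of type $H^2\cap H^1_0$.

\begin{lemma}\label{Lred}
Let $X$ be a Hilbert space continuously embedded in $\cL_{-\gamma}$, in which $B$ is bounded. The operator $-\Delta-\lambda:\cV(X)\to X(\Omega)$ has the same kernel as $B-\mu:X\to X$, and its range is $X(\Omega)\cap(B-\mu)X$. One of these operators is Fredholm if and only if the other is, and then their indices agree.
\end{lemma}

\pf The map $-B:X(\Omega)\to\cV(X)$ is an isomorphism, and $(-\Delta-\lambda)(-B)=(\lambda+1)(B-\mu)$ on $X(\Omega)$. Since $BX\subset X(\Omega)$, the operator $B-\mu$ acts in $X/X(\Omega)$ as multiplication by $-\mu\neq0$. All assertions follow. $\boxtimes$

\subsection{Localization of the perturbation}

We say that a matrix with compact blocks has type $j$ and rate $c>0$ if the norm $\sup e^{cd_j}\|T(\alpha,\beta)\|$ is finite, where
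\[
d_0=|\alpha-\beta|,\qquad d_1=|\alpha_1-\beta_1|+|\alpha_2|+|\beta_2|,\qquad d_2=|\alpha|+|\beta| .
\]
We require in addition that a matrix of type 0 commute with all lattice shifts, and a matrix of type 1 with horizontal shifts. By Schur's test all these matrices are bounded in $\cL_\gamma$ for $|\gamma|<c$. Those of type 2 are compact there.

Let $P_+$ be the projection onto the cells with $\alpha_1\ge0$, and let $P_-=I-P_+$. The Banach space $\fM_c$ consists of the sums
\begin{equation}\label{dec}
T=T_0+P_+T_1^++P_-T_1^-+T_2,
\end{equation}
whose terms have rate $c$ and the type shown by the subscript. The norm $\|T\|_c$ is the sum of the four norms. The \emph{limit operators} $T^\circ=T_0$ and $T^\pm=T_0+T_1^\pm$ are the entrywise limits of vertical and horizontal shifts of $T$, so the decomposition is unique.

\begin{lemma}\label{Lloc}
For some $c>0$ we have $B\in\fM_c$, with the limit operators $B^\circ$ and $B^\pm$.
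\end{lemma}

\pf By (\ref{CT}) and Rellich's compactness theorem, the blocks of $B_\mathcal{O}$ are compact and have norm $O(e^{-\kappa|\alpha-\beta|})$ for some $\kappa>0$.

Suppose that $\mathcal{O}$ and $\mathcal{O}'$ coincide in the disc of a large radius $r$ concentric with $\mathbb{Q}(\alpha)$. Let $f$ be supported in this cell and $u=-B_\mathcal{O}f$. Take a cut-off $\chi$ supported in the disc and equal to 1 in the disc of radius $r-1$. Then $\chi u=-B_{\mathcal{O}'}(f-[\Delta,\chi]u)$, and (\ref{CT}) bounds $[\Delta,\chi]u$ and $(1-\chi)u$ by $Ce^{-r/2}\|f\|$. By self-adjointness, both the row and the column of $B_\mathcal{O}-B_{\mathcal{O}'}$ with index $\alpha$ are $O(e^{-r/2})$.

We now use (\ref{geom}) and decrease $\kappa$. The blocks of $W^\pm=B^\pm-B^\circ$ are bounded by each of $Ce^{-\kappa|\alpha-\beta|}$, $Ce^{-\kappa|\alpha_2|}$ and $Ce^{-\kappa|\beta_2|}$. Thus $W^\pm$ has type 1. The row $\alpha$ of
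\begin{equation}\label{Z}
Z=B-B^\circ-P_+W^+-P_-W^-
\end{equation}
is that of $B-B^+$ if $\alpha_1\ge0$ and that of $B-B^-$ otherwise. Its blocks are therefore bounded by $Ce^{-\kappa|\alpha|}$ and by $Ce^{-\kappa|\alpha-\beta|}$, so $Z$ has type 2. $\boxtimes$

\subsection{The cell and the strip}

The transform $\widehat u(\eta)=\sum_\alpha e^{-i\alpha\cdot\eta}u_\alpha$, $\eta=(\zeta,\xi)\in(\mathbb{R}/2\pi\mathbb{Z})^2$, turns an operator of type 0 into multiplication by compact operators $T^\circ(\eta)$ in $\mathfrak{h}$. The same transform in $\alpha_1$ alone turns $T^\star$, $\star\in\{\circ,+,-\}$, into a family $T^\star(\zeta)$ in $\ell^2(\mathbb{Z};\mathfrak{h})$. These families are holomorphic near real values of the parameters, and $T^\pm(\zeta)-T^\circ(\zeta)$ is compact.

A \emph{Bloch wave} is a non-zero solution $u_\alpha=e^{i\alpha\cdot\eta}U$, with real $\eta$, of the homogeneous problem in $\Omega^\circ$. Equivalently, $B^\circ(\eta)U=\mu U$. A \emph{guided wave} in $\Omega^\pm$ is a non-zero solution which gains a factor $e^{i\zeta}$, $\zeta\in\mathbb{R}$, over a horizontal period and whose restriction $U$ to the strip $|x_1|<l_1$ is square integrable. Equivalently, $B^\pm(\zeta)U=\mu U$. We put
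\[
p_j(U)=(\partial_{\eta_j}B^\circ(\eta)U,U),\quad j=1,2,\qquad\text{or}\qquad p_1(U)=(\partial_\zeta B^\pm(\zeta)U,U),
\]
respectively. These quantities are energy fluxes:
\begin{equation}\label{flux}
p_j(U)=\mu^2\,l_j^{-1}\Im\int\overline{u}\,\partial_ju\,dx ,
\end{equation}
with the integral over the cell or the strip. To see this, substitute $u=e^{i\eta_jx_j/2l_j}w$ and differentiate the quadratic form in $\eta_j$. The substitution contributes a commutator, whose mean value on an eigenvector is zero.

\section{Weighted spaces}\label{s3}

\subsection{The operator weight}

Let $(N_ju)_\alpha=\alpha_ju_\alpha$, so that $N_j$ becomes $i\partial_{\eta_j}$ after the transform. Let the components $h,g$ of the field (\ref{field}) be real trigonometric polynomials, viewed as Fourier multipliers. On $\cF$ we define
\[
D=D_1+D_2,\qquad D_1=\tfrac12(hN_1+N_1h),\qquad D_2=\tfrac12(gN_2+N_2g).
\]
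The blocks $D(\alpha,\beta)$ are scalars of size $O(1+|\alpha|)$ which vanish for large $|\alpha-\beta|$. Hence $D\cF\subset\cF$, and the matrix $\ad T=TD-DT$ is well defined.

\begin{lemma}\label{Lan}
{\rm(a)} $D$ is essentially self-adjoint on $\cF$. For $\gamma\in(0,1]$ there is $s(\gamma)>0$ such that, for $|s|<s(\gamma)$, the operator $e^{sD}:\cL_\gamma\to L^2$ is bounded and $e^{sD}\cF$ is dense in $L^2$.

{\rm(b)} For $c\in(0,1]$ there is $z_0>0$ such that, for $T\in\fM_c$ and $|z|<z_0$, the series $T(z)=\sum z^n\ad^nT/n!$ converges in $\fM_{c/2}$ and $\|T(z)\|_{c/2}\le2\|T\|_c$. Moreover, $T(it)=e^{-itD}Te^{itD}$ for real $t$ with $|t|<z_0$, and $(\ad T)^\star=\ad(T^\star)$.
\end{lemma}

\pf (a) For $0\le\gamma'<\gamma$ the norm of $D:\cL_\gamma\to\cL_{\gamma'}$ is at most $K/(\gamma-\gamma')$. Taking $n$ equal steps gives $\|D^nu\|\le(Kn/\gamma)^n\|u;\cL_\gamma\|$. Nelson's theorem on analytic vectors \cite[Thm X.39]{RS} and the exponential series yield the first two claims with $s(\gamma)=\gamma/(2eK)$.

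Let $w\perp e^{sD}\cF$ and $\phi\in\cF$. The function $(e^{zD}\phi,w)$ is holomorphic for $|\Re z|<s(\gamma)$. All its derivatives vanish at $z=s$, because $D^n\phi\in\cF$. Hence $(\phi,w)=0$, and so $w=0$.

(b) We examine the terms of (\ref{dec}).
\begin{itemize}
\item Both $h$ and $g$ commute with $T_0$, so $\ad T_0=h[T_0,N_1]+g[T_0,N_2]$.
\item Since $h$ depends only on $\zeta$, it commutes with a matrix $T_1$ of type 1, and $[T_1,D_1]=h[T_1,N_1]$. The matrix $D_2$ commutes with horizontal shifts and has blocks $O(1+|\alpha_2|)$. Thus $\ad T_1$ has type 1.
\item We have $\ad(P_\pm T_1)=P_\pm\ad T_1+[P_\pm,D]T_1$. The blocks of $[P_\pm,D]$ are $O(1+|\alpha_2|)$ and vanish unless $\alpha_1$, $\beta_1$ and $\alpha_2-\beta_2$ are bounded. So the last term has type 2.
\item The matrix $\ad T_2$ has type 2.
\end{itemize}
In each case the blocks of the resulting matrix of type $j$ are bounded by $C(1+d_j)e^{-cd_j}\|T\|_c$. Therefore $\|\ad T\|_{c'}\le K(c-c')^{-1}\|T\|_c$ for $0<c'<c$, and $\ad$ commutes with the passage to limit operators. Iteration gives $\|\ad^nT\|_{c/2}\le(2Kn/c)^n\|T\|_c$, whence the convergence. Finally, for $\phi,\psi\in\cF$ the holomorphic functions $(T(z)\phi,\psi)$ and $(Te^{zD}\phi,e^{-\overline zD}\psi)$ have the same Taylor series at zero. $\boxtimes$

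\bigskip

For $0<s<s(\gamma)$ we introduce the space of \emph{outgoing} functions
\begin{equation}\label{Xs}
X_s=\Big\{u\in L^2_{loc}(\mathbb{R}^2):\ \|u;X_s\|:=\sup_{0\ne\phi\in\cF}\frac{|(u,\phi)|}{\|e^{sD}\phi\|}<\infty\Big\}.
\end{equation}
By Lemma \ref{Lan}(a), the relation $(u,\phi)=(Ju,e^{sD}\phi)$ defines an isometry $J$ of $X_s$ onto $L^2$ which extends $e^{-sD}$. Moreover, $\cF$ is dense in $X_s$, and
\begin{equation}\label{emb}
\cL_\gamma\subset X_s\subset\cL_{-\gamma}
\end{equation}
with continuous embeddings. Informally, a wave packet with Floquet parameter $\eta$ near the cell $\alpha$ receives the weight $e^{-s\alpha\cdot v(\eta)}$. If $v$ makes an acute angle with the group velocity, then packets coming from infinity must be exponentially small, while departing packets need not be.

\subsection{Two abstract lemmas}

\begin{lemma}\label{Ldef}
Let $B$ and $D$ be self-adjoint operators in a Hilbert space, with $B$ bounded. Suppose that $e^{-itD}Be^{itD}=B(it)$ for real $t$ with $|t|<z_0$, where $B(z)$ is a bounded holomorphic function in the disc $|z|<z_0$. Put $G=iB'(0)$.

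{\rm(a)} $(Gu,u)=0$ for every eigenvector $u$ of $B$.

{\rm(b)} For real $s$ with $|s|<z_0$ we have $e^{-sD}B=B(s)e^{-sD}$ on $\dom e^{-sD}$.

{\rm(c)} Assume that, for some $\mu\in\mathbb{R}$, $c,C>0$ and a compact self-adjoint $K$,
\begin{equation}\label{M}
G+C(B-\mu)^2\ge cI-K .
\end{equation}
There is $s_0>0$, depending only on $c$, $C$, $z_0$ and $\sup\|B(z)\|$, such that the following holds for $0<s<s_0$. The operator $B(s)-\mu$ is Fredholm of index zero. For $\nu\neq\mu$ near $\mu$, the point $\nu$ is not an eigenvalue of $B$, and
\[
(B(s)-\nu)^{-1}=(\mu-\nu)^{-1}E_s+\text{a function holomorphic at }\mu .
\]
If also $\Im\nu>0$, then $e^{-sD}(B-\nu)^{-1}=(B(s)-\nu)^{-1}e^{-sD}$ on $\dom e^{-sD}$. The orthogonal projection $E$ onto $\ker(B-\mu)$ has finite rank, and
\begin{equation}\label{EE}
e^{-sD}E=E_se^{-sD},\qquad e^{sD}E=E_s^*e^{sD}
\end{equation}
on $\dom e^{-sD}$ and $\dom e^{sD}$, respectively. Finally, $\ker(B(s)-\mu)=e^{-sD}\ran E$ and $\ker(B(s)-\mu)^*=e^{sD}\ran E$.
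\end{lemma}

\pf (a) We have $([B,e^{itD}]u,u)=0$, while $t^{-1}[B,e^{itD}]=t^{-1}e^{itD}(B(it)-B)$ tends strongly to $G$.

(b) For vectors with compact spectral support with respect to $D$, analytic continuation gives $(B(s)\phi,\psi)=(Be^{sD}\phi,e^{-sD}\psi)$. Such vectors form a core of both $e^{\pm sD}$, and the claim follows.

(c) For $0<s<z_0/2$ we have $\|B(s)-B\|\le Ms$ and $\|B(s)-B+isG\|\le Ms^2$, where $M$ is given by Cauchy's estimates. Let $\nu=\mu+i\varepsilon$, $\varepsilon\ge0$, and $y=(B(s)-\nu)u$. Then
\[
-\Im(y,u)\ge s(Gu,u)-Ms^2\|u\|^2,\qquad
\|(B-\mu)u\|\le\|(B-\nu)u\|\le\|y\|+Ms\|u\| .
\]
If $Ms+2CM^2s^2\le c/2$, inequality (\ref{M}) gives
\[
\tfrac12cs\|u\|^2\le\|y\|\,\|u\|+2Cs\|y\|^2+s(Ku,u).
\]
Hence $B(s)-\nu$ has a finite-dimensional kernel and closed range for all $\varepsilon\ge0$. It is invertible for large $\varepsilon$, so its index is zero along the whole ray. By the analytic Fredholm theorem, $(B(s)-\nu)^{-1}$ is meromorphic in a $\delta$-neighborhood of the ray.

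For $f\in\dom e^{-sD}$ and $\phi\in\dom e^{sD}$, part (b) and the Neumann series give
\begin{equation}\label{weak}
((B-\nu)^{-1}f,\phi)=((B(s)-\nu)^{-1}e^{-sD}f,e^{sD}\phi)
\end{equation}
for large $|\nu|$. The identity extends to the part of the neighborhood where $\Im\nu>0$. The vectors $e^{-sD}f$ and $e^{sD}\phi$ fill dense sets, and the left-hand side is $O(1/\Im\nu)$. So the pole at $\mu$ is at most simple, and $E_s$ is a projection onto $\ker(B(s)-\mu)$ along the range of $B(s)-\mu$.

Since $(\mu-\nu)(B-\nu)^{-1}\to E$ strongly along the ray, we get $(Ef,\phi)=(E_se^{-sD}f,e^{sD}\phi)$. The same limit at nearby real points shows that they are not eigenvalues. As $e^{\pm sD}$ are self-adjoint, the last identity implies (\ref{EE}), and (\ref{weak}) implies the formula for the resolvent. By (\ref{EE}), $E$ maps a dense set into a finite-dimensional space. Hence $E$ has finite rank, and the description of the kernels follows. $\boxtimes$

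\begin{lemma}\label{Lpos}
Let $G$ and $L$ be bounded self-adjoint operators with $G+C_0L^2\ge c_0I-K$, where $c_0>0$ and $K$ is compact. If $(Gu,u)>0$ for all non-zero $u\in\ker L$, then $G+CL^2\ge cI$ for some $c,C>0$.
\end{lemma}

\pf Otherwise there are unit vectors with $(Gu_n,u_n)+n\|Lu_n\|^2<1/n$. Then $Lu_n\to0$, and a subsequence converges weakly to some $u\in\ker L$. Applying the assumed inequality to $u_n-u$, we obtain the contradiction
\[
0\ge\limsup(Gu_n,u_n)\ge(Gu,u)+c_0(1-\|u\|^2)>0.\quad\boxtimes
\]

\section{Waves and thresholds}\label{s4}

\subsection{Horizontal waves}

A Bloch wave is called \emph{grazing} if $p_2=0$. Grazing waves and the guided waves in $\Omega^+$ and $\Omega^-$ are together called \emph{horizontal}. Each of them has a Floquet parameter $\zeta$ and a flux $p_1$.

We call $\lambda\ge0$ \emph{regular} if, for every $\zeta$, the fluxes $p_1$ of all horizontal waves with this $\zeta$ are non-zero and have the same sign. The remaining values of $\lambda\ge0$ form the set $\Theta$ of \emph{thresholds}. By (\ref{flux}), at a threshold either some horizontal wave carries no energy, or two horizontal waves with the same $\zeta$ carry energy in opposite directions.

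\subsection{Choice of the vector field}

Put $G=i\ad B$. The computation in Lemma \ref{Lan}(b) gives
\begin{equation}\label{Gsym}
G^\circ(\eta)=h\,\partial_\zeta B^\circ(\eta)+g\,\partial_\xi B^\circ(\eta),\qquad
G^\star(\zeta)=G^\star_{h(\zeta),\,g(\zeta,\cdot)}(\zeta).
\end{equation}
Here, for a number $a$ and a real trigonometric polynomial $b(\xi)$,
\[
G^\star_{a,b}(\zeta)=a\,\partial_\zeta B^\star(\zeta)+i[B^\star(\zeta),D_b],\qquad D_b=\tfrac12(bN_2+N_2b).
\]
This expression is linear in $(a,b)$ and norm continuous in $\zeta$. Lemma \ref{Lan}(b) for the field $(0,b)$ shows that $e^{-itD_b}B^\pm(\zeta)e^{itD_b}=B^\pm(it;\zeta)$, where $B^\pm(z;\zeta)$ is holomorphic in both variables. So Lemma \ref{Ldef} applies in the strip. In particular, for a guided wave,
\begin{equation}\label{vir}
(G^\pm_{a,b}(\zeta)U,U)=a\,p_1(U).
\end{equation}

\begin{lemma}\label{Lfield}
A point $\lambda\geq0$ is regular if and only if there are a field (\ref{field}), with real trigonometric polynomials as components, and constants $c,C>0$ such that
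\begin{equation}\label{pos}
G^\star(\zeta)+C(B^\star(\zeta)-\mu)^2\ge cI\qquad\text{for all }\zeta\text{ and }\star\in\{\circ,+,-\}.
\end{equation}
\end{lemma}

\pf If (\ref{pos}) holds, then (\ref{Gsym}) and (\ref{vir}) give $h(\zeta)p_1(U)\ge c\|U\|^2$ for every horizontal wave. Thus $\lambda$ is regular.

Conversely, let $\lambda$ be regular. Fix $\zeta_0$ and let $a=\pm1$ be the common sign of the fluxes of the horizontal waves at $\zeta_0$. If there are none, take $a=1$.

\emph{Step 1: the cell.} For a fixed $\xi_0$, consider the set
\[
\mathcal{P}=\{(p_1(U),p_2(U)):\ U\in\ker(B^\circ(\zeta_0,\xi_0)-\mu),\ \|U\|=1\}.
\]
The kernel is finite-dimensional, so $\mathcal{P}$ is compact. It is convex by the Toeplitz--Hausdorff theorem, and it does not meet the closed ray $\{(-at,0):t\ge0\}$. Separation gives $(a',b')$ with $aa'\ge0$ and $a'p_1+b'p_2>0$ on $\mathcal{P}$. After a small change of $a'$ and a rescaling we may take $a'=a$.

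The operators $B^\circ(\eta)$ and their derivatives are compact, and $\mu\ne0$. Hence Lemma \ref{Lpos} gives
\[
a\,\partial_\zeta B^\circ+b'\partial_\xi B^\circ+C(B^\circ-\mu)^2\ge cI
\]
at $(\zeta_0,\xi_0)$, and with a smaller $c$ for nearby $\xi$. The admissible numbers $b'$ form a convex set. A partition of unity in $\xi$, followed by uniform approximation, therefore yields a trigonometric polynomial $b$ and constants $c,C>0$ with
\begin{equation}\label{step1}
G^\circ_{a,b}(\zeta_0)+C(B^\circ(\zeta_0)-\mu)^2\ge cI .
\end{equation}

\emph{Step 2: the strip.} Replacing $\circ$ by $\pm$ changes the left-hand side of (\ref{step1}) by a compact operator. By (\ref{vir}) and the choice of $a$, the form of $G^\pm_{a,b}(\zeta_0)$ is positive on $\ker(B^\pm(\zeta_0)-\mu)$. So Lemma \ref{Lpos} gives (\ref{step1}) for $\pm$ too, with new constants.

\emph{Step 3: gluing.} The three inequalities persist for $\zeta$ near $\zeta_0$. Cover the circle by finitely many such arcs, with pairs $(a_k,b_k)$ and common constants, and let $\phi_k$ be a subordinate partition of unity. By linearity, (\ref{pos}) holds with $\sum\phi_k(\zeta)G^\star_{a_k,b_k}(\zeta)$ in place of $G^\star(\zeta)$. It remains true, with a smaller $c$, if the $\phi_k$ are replaced by uniformly close real trigonometric polynomials. By (\ref{Gsym}), the field $v=\sum\phi_k(\zeta)(a_k,b_k(\xi))$ is then as required. $\boxtimes$

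\subsection{The set of thresholds}

\begin{theorem}\label{Tthr}
The set $\Theta$ is closed and at most countable.
\end{theorem}

\pf Inequalities (\ref{pos}) are stable under small changes of $\mu$, so $\Theta$ is closed. We claim that there are a countable set $\mathcal{C}\subset\mathbb{R}$ and countably many real-analytic functions $m_k$ on open intervals such that every horizontal wave with $\|U\|=1$ and $\mu\notin\mathcal{C}$ satisfies
\begin{equation}\label{disp}
\mu=m_k(\zeta),\qquad p_1(U)=m_k'(\zeta)\qquad\text{for some }k .
\end{equation}
Here $\zeta$ runs over $\mathbb{R}$. The theorem follows from the claim. Indeed, at a threshold with $\mu\notin\mathcal{C}$, either $\mu$ is a critical value of some $m_k$, or two of the graphs cross transversally at the height $\mu$. Both events occur for only countably many $\mu$.

To prove the claim we use the fact that a real-analytic set is a countable union of connected analytic submanifolds, on each of which a given analytic map has constant rank. This follows from stratification \cite[\S2]{BM} by induction on the dimension.

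\emph{Grazing waves.} Near any point $(\eta_0,\mu_0)$ with $\mu_0\ne0$, the eigenvectors lie in the range of a finite-rank Riesz projection of $B^\circ(\eta)$, which has an analytic basis. So the conditions
\[
(B^\circ(\eta)-\mu)U=0,\qquad\|U\|=1,\qquad p_2(U)=0
\]
locally define a real-analytic set in a finite-dimensional space. Decompose it into submanifolds on which the map $(\eta,\mu,U)\mapsto(\zeta,\mu)$ has constant rank. Differentiating the first condition along a submanifold and multiplying by $U$ gives
\[
d\mu=p_1\,d\zeta+p_2\,d\xi=p_1\,d\zeta .
\]
The rank is thus 0 or 1. In the first case the image is a point, whose ordinate we put into $\mathcal{C}$. In the second case the image is locally an analytic graph satisfying (\ref{disp}). This proves the claim for grazing waves. It also shows that the set $\Sigma^\circ$ of their parameters $(\zeta,\mu)$ is covered by countably many points and analytic graphs.

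\emph{The parameters of guided waves.} Let $\Sigma^\pm$ be the corresponding set for guided waves, and let $(\zeta_0,\mu_0)\notin\Sigma^\circ$, $\mu_0\neq0$. Each convex set $\mathcal{P}$ in Step 1 above now misses the line $p_2=0$, so that step gives (\ref{step1}) with $a=0$. Consequently $B^\pm(\zeta)$ and $D_b$ satisfy (\ref{M}), with uniform constants, for all real $(\zeta,\mu)$ near $(\zeta_0,\mu_0)$.

Fix a small $s$ and apply Lemma \ref{Ldef}(c). The holomorphic family $B^\pm(s;\zeta)-\mu$ is Fredholm of index zero near $(\zeta_0,\mu_0)$. It is invertible at $(\zeta_0,\mu_0+i\varepsilon)$ for small $\varepsilon>0$, and it is not invertible at the nearby points of $\Sigma^\pm$. Reduction to a finite determinant shows that $\Sigma^\pm$ lies locally in the zero set of a non-zero analytic function. Taking $\Sigma^\circ$ into account, we conclude that the whole of $\Sigma^\pm$ is covered by countably many points, vertical segments and analytic graphs $\mu=m(\zeta)$.

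\emph{The fluxes of guided waves.} Each operator $B^\pm(\zeta)$ has only countably many eigenvalues. So the points and the vertical segments contribute a countable set to $\mathcal{C}$.

Consider a graph $\mu=m(\zeta)$, and suppose that uncountably many of its points carry a unit guided wave $U_\zeta$ with $p_1(U_\zeta)\ne m'(\zeta)$. By separability, one of the pairs $(\zeta,U_\zeta)$ is a norm limit of other such pairs $(\zeta_n,U_n)$, with $\zeta_n\ne\zeta$. We have
\[
(m(\zeta_n)-m(\zeta))(U_n,U_\zeta)=((B^\pm(\zeta_n)-B^\pm(\zeta))U_n,U_\zeta).
\]
Dividing by $\zeta_n-\zeta$ and passing to the limit gives $m'(\zeta)=p_1(U_\zeta)$, a contradiction. Thus (\ref{disp}) fails at only countably many points of each graph, and we add their ordinates to $\mathcal{C}$. $\boxtimes$

\section{Solvability of the problem with radiation conditions}\label{s5}

\subsection{The commutator estimate and trapped modes}

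For a regular $\lambda$ we fix a field given by Lemma \ref{Lfield}. The operators $D$ and $G$ and the spaces $X_s$ refer to this field.

\begin{lemma}\label{LM}
If $\lambda\notin\Theta$, then $B$ and $G$ satisfy (\ref{M}) in $L^2$.
\end{lemma}

\pf Take smooth real functions with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm(t)=0$ for $\pm t\le-1$. Put $Y_\pm=\chi_\pm(N_1/r)$. For $T\in\fM_c$, the operator $Y_\pm(T-T^\pm)$ has type 2 and is compact, while $\|[Y_\pm,T^\pm]\|=O(1/r)$ by Schur's test. We apply this to $T=G$ and $T=B$. Modulo compact operators and terms of norm $O(1/r)$,
\[
G+C(B-\mu)^2=\sum_\pm\big(Y_\pm^2G+C(B-\mu)Y_\pm^2(B-\mu)\big)\equiv\sum_\pm Y_\pm\big(G^\pm+C(B^\pm-\mu)^2\big)Y_\pm .
\]
By (\ref{pos}) the last sum is at least $cI$. It remains to choose $r$ large. $\boxtimes$

\begin{lemma}\label{Ldec}
If $\lambda\notin\Theta$, then $\ker(A-\lambda)$ is finite-dimensional and lies in $\cL_\gamma$ for some $\gamma>0$.
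\end{lemma}

\pf We have $\ker(A-\lambda)=\ran E$, which is finite-dimensional by Lemmas \ref{Ldef} and \ref{LM}. For the decay we use the argument of Combes and Thomas \cite{CT}.

The operator $B_\theta=e^{i\theta\cdot N}Be^{-i\theta\cdot N}$, $N=(N_1,N_2)$, has the blocks $e^{i\theta\cdot(\alpha-\beta)}B(\alpha,\beta)$. It is therefore a holomorphic function of small $\theta\in\mathbb{C}^2$ with values in some $\fM_c$. For small real $\theta$ it satisfies (\ref{M}) with the same $D$ and uniform constants, and its eigenprojection at $\mu$ is $E^\theta=e^{i\theta\cdot N}Ee^{-i\theta\cdot N}$.

Fix a small $s$. The Riesz projection $E_s^\theta$ of $B_\theta(s)$ for a small circle around $\mu$ is holomorphic in $\theta$ and has the same rank as $E$. For real $\theta$ the eigenvalue $\mu$ alone has this multiplicity. So $E^\theta_s$ is the projection of Lemma \ref{Ldef}(c) for $B_\theta$, and (\ref{EE}) gives
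\[
E^\theta\phi=(2\cosh sD)^{-1}\big(E_s^\theta e^{-sD}\phi+(E_s^\theta)^*e^{sD}\phi\big),\qquad\phi\in\cF .
\]
Thus $E^\theta\phi$ is real-analytic in $\theta$. So is $e^{i\theta\cdot N}E\phi=E^\theta e^{i\theta\cdot N}\phi$, since $\phi$ occupies finitely many cells. This means that $E\phi$ is an analytic vector of $N_1$ and $N_2$, that is, it decays exponentially. Finally, $E\cF=\ran E$. $\boxtimes$

\subsection{The main theorem}

The radiation condition for problem (\ref{P}) is the inclusion $u\in X_s$.

\begin{theorem}\label{Tmain}
Let $\Omega$ satisfy (\ref{geom}) and let $\lambda\in[0,\infty)\setminus\Theta$. For every sufficiently small $\gamma>0$ there is $s_1>0$ such that, for $0<s<s_1$, the embeddings (\ref{emb}) and the following assertions hold.

{\rm(a)} The operator $-\Delta-\lambda:\cV(X_s)\to X_s(\Omega)$ is Fredholm of index zero. Its kernel is $\ker(A-\lambda)\subset\cL_\gamma$. Problem (\ref{P}) with $f\in X_s(\Omega)$ has a solution in $\cV(X_s)$ if and only if
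\begin{equation}\label{comp}
(f,z)=0\qquad\forall z\in\ker(A-\lambda).
\end{equation}
Exactly one solution $u$ is orthogonal to $\ker(A-\lambda)$, and $\|u;\cV(X_s)\|\le C\|f;X_s\|$.

{\rm(b)} If $f\in\cL_\gamma(\Omega)$ satisfies (\ref{comp}), this solution is the limit in $X_s$ of $(A-\lambda-i\varepsilon)^{-1}f$ as $\varepsilon\to+0$. In particular, it does not depend on $v$ or $s$.

{\rm(c)} The resolvent of $A$, as an operator from $\cL_\gamma(\Omega)$ to $\cL_{-\gamma}(\Omega)$, continues meromorphically from the upper half-plane to a neighborhood of $\lambda$. It has at most a simple pole at $\lambda$.
\end{theorem}

\pf Choose $\gamma$ according to Lemmas \ref{Lred} and \ref{Ldec}, and $s_1$ according to Lemmas \ref{Lan} and \ref{Ldef}. By Lemma \ref{Ldef}(b), $JB=B(s)J$ on $\cF$. The set $\cF$ is dense in $X_s$ and $B$ is continuous in $\cL_{-\gamma}$. Hence $B$ is bounded in $X_s$, where it equals $J^{-1}B(s)J$.

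By Lemmas \ref{LM} and \ref{Ldef}(c), the operator $B-\mu$ in $X_s$ is Fredholm of index zero and has the kernel $\ran E$. Its range is described by the conditions $(Jf,e^{sD}z)=0$, $z\in\ran E$. Since $z\in\cL_\gamma$ and $\cF$ is dense in $\cL_\gamma$, we have $(Jf,e^{sD}z)=(f,z)$. Lemma \ref{Lred} and the open mapping theorem now give (a).

Let $\Im\lambda'>0$ and $\nu=-(\lambda'+1)^{-1}$, so that $\Im\nu>0$. For $f\in\cL_\gamma(\Omega)$ and $\lambda'$ near $\lambda$, Lemma \ref{Ldef}(c) gives
\begin{equation}\label{res}
(A-\lambda')^{-1}f=\nu B(B-\nu)^{-1}f=\nu BJ^{-1}(B(s)-\nu)^{-1}Jf .
\end{equation}
This proves (c). Under condition (\ref{comp}) we have $E_sJf=JEf=0$, so the right-hand side of (\ref{res}) is holomorphic at $\nu=\mu$. Its value there is $u=\mu Bf_0$, where $f_0\in X_s(\Omega)$ and $(B-\mu)f_0=f$. Hence $u\in\cV(X_s)$ solves (\ref{P}). It is orthogonal to the trapped modes because the left-hand side of (\ref{res}) is. This proves (b). $\boxtimes$

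\begin{theorem}\label{Tlap}
The operator $A$ has no singular continuous spectrum. Its eigenvalues outside $\Theta$ have finite multiplicity and no accumulation point in $[0,\infty)\setminus\Theta$. If a compact interval $\mathcal{I}\subset[0,\infty)$ contains neither thresholds nor eigenvalues and $\tau>1/2$, then
\[
(1+|x|)^{-\tau}(A-\lambda\mp i\varepsilon)^{-1}(1+|x|)^{-\tau}
\]
converges in the operator norm of $L^2(\Omega)$ as $\varepsilon\to+0$, uniformly in $\lambda\in\mathcal{I}$.
\end{theorem}

\pf The statement on eigenvalues is contained in Lemma \ref{Ldef}(c). By Theorem \ref{Tmain}(c) and Stone's formula, the spectrum is absolutely continuous off the thresholds and eigenvalues. These form a closed countable set, which cannot support a continuous measure.

For the last statement we use Mourre's theorem \cite{Mo}, \cite[Ch.~7]{ABG} in the following form. Let $t\mapsto e^{-itD}Be^{itD}$ be of class $C^2$ in norm. Let $\mathcal{J}$ be an open interval without eigenvalues of $B$, whose spectral projection $E_\mathcal{J}$ satisfies $E_\mathcal{J}GE_\mathcal{J}\ge cE_\mathcal{J}-K$ with $c>0$ and compact $K$. Then $(1+|D|)^{-\tau}(B-\nu)^{-1}(1+|D|)^{-\tau}$ extends by norm continuity from either half-plane to $\mathcal{J}$.

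By Lemma \ref{LM}, these hypotheses hold on a small interval around the point $\mu$ corresponding to any $\lambda\in\mathcal{I}$. Since $\|D\phi\|\le C\|(1+|x|)\phi\|$, interpolation shows that $(1+|D|)^\tau(1+|x|)^{-\tau}$ is bounded for $\tau\le1$, and it is enough to consider such $\tau$. It remains to use the identity $(A-\lambda')^{-1}=\nu+\nu^2(B-\nu)^{-1}$ on $L^2(\Omega)$ and the compactness of $\mathcal{I}$. $\boxtimes$

\subsection{The Mandelstam conditions in the spectral gaps}

For $\lambda\notin\sigma^\circ$ the thresholds can be included. We follow the scheme of \cite[Ch.~5]{NP} and \cite{CDN}, but use the resolvent of $B^\circ$ in place of the Friedrichs inequality which confines \cite{CDN} to the bottom of the spectrum. Put $L=B-\mu$, $L^\pm=B^\pm-\mu$ and $\mathcal{K}=\cL[-\gamma|\alpha_1|+\gamma|\alpha_2|]$.

\begin{lemma}\label{Lasy}
Suppose that $\lambda\notin\sigma^\circ$ is not an eigenvalue of $A^+$ or $A^-$, and that $\gamma>0$ is small.

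{\rm(a)} $L$ is Fredholm in $\cL_\gamma$ and in $\cL_{-\gamma}$.

{\rm(b)} The kernel $\fW^\pm$ of $L^\pm$ in $\cL_{-\gamma}$ is finite-dimensional and lies in $\mathcal{K}$. It is spanned by Floquet waves $e^{i\zeta\alpha_1}\sum_k\alpha_1^kU_k$ with real $\zeta$.

{\rm(c)} If $u\in\cL_{-\gamma}$ and $Lu\in\cL_\gamma$, then $u-P_+w^+-P_-w^-\in\cL_\gamma$ for a unique pair $w=(w^+,w^-)\in\fW:=\fW^+\oplus\fW^-$.
\end{lemma}

\pf The symbol of $\mathcal{R}=(B^\circ-\mu)^{-1}$ is holomorphic near the real torus, so $\mathcal{R}+\mu^{-1}I$ has type 0. Hence $\mathcal{R}$ is an isomorphism in all the weighted spaces below, and $L^\pm\mathcal{R}=I+S^\pm$, where $S^\pm=W^\pm\mathcal{R}$ has type 1.

If $I+S^\pm(\zeta)$ were non-invertible for all real $\zeta$, then $\mu$ would be an eigenvalue of every $B^\pm(\zeta)$ and thus of $B^\pm$. So, by the analytic Fredholm theorem, $I+S^\pm(\zeta)$ is invertible for $0<|\Im\zeta|\le\gamma$ if $\gamma$ is small. Together with the formula $(I+S)^{-1}=I-S+S(I+S)^{-1}S$ and the decay of $S^\pm$ in $\alpha_2,\beta_2$, this shows that
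\begin{equation}\label{one}
I+S^\pm\text{ and }L^\pm\text{ are invertible in }\cL[\gamma_1\alpha_1+\gamma_2|\alpha_2|]\quad\text{for }|\gamma_1|=|\gamma_2|=\gamma .
\end{equation}

(a) The operators $P_+S^\pm P_-$, $P_-S^\pm P_+$ and $Z\mathcal{R}$ have type 2 and are compact in these spaces and in $\cL_{\pm\gamma}$. By (\ref{Z}), $L\mathcal{R}$ differs by a compact operator from
\[
P_+(I+S^+)P_+\oplus P_-(I+S^-)P_- .
\]
On each half-plane the weight of $\cL_{\pm\gamma}$ is one of those in (\ref{one}). So each summand is a diagonal block of an invertible operator with compact off-diagonal blocks, and is Fredholm.

(b) Part (a) for $\Omega=\Omega^\pm$ gives the finite dimension. The equation $w=-\mathcal{R}W^\pm w$ gives $\fW^\pm\subset\mathcal{K}$. The horizontal shift acts in $\fW^\pm$, and an eigenvalue $e^{i\zeta}$ of it satisfies $|\Im\zeta|<\gamma$ and $\ker L^\pm(\zeta)\ne0$. Hence $\zeta$ is real, and the Jordan decomposition of the shift gives the Floquet waves.

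(c) The identity $u=\mathcal{R}Lu-\mathcal{R}(B-B^\circ)u$ shows that $u\in\mathcal{K}$. The blocks of $[B^+,P_+]$ are $O(e^{-c(|\alpha_1|+|\beta_1|+|\alpha_2-\beta_2|)})$, so this operator maps $\mathcal{K}$ to $\cL_\gamma$. Therefore
\begin{equation}\label{F}
F:=L^+P_+u=P_+Lu-P_+Zu+[B^+,P_+]u\in\cL_\gamma .
\end{equation}
Let $\widetilde u$ solve $L^+\widetilde u=F$ in $\cL[\gamma\alpha_1+\gamma|\alpha_2|]$. Then $w^+=P_+u-\widetilde u\in\fW^+$ and $P_+(u-w^+)=P_+\widetilde u\in\cL_\gamma$. The left half-plane is treated in the same way. Uniqueness holds because, by (b), no non-zero element of $\fW^\pm$ is square integrable over the half-plane $\pm\alpha_1\geq0$. $\boxtimes$

\bigskip

Take smooth real cut-offs $\chi_\pm(x_1)$ equal to 0 for $\pm x_1<\rho+1$ and to 1 for $\pm x_1>\rho+2$. For $w\in\fW$ put
\[
u_w=\chi_+w^++\chi_-w^-,\qquad f_w=(-\Delta-\lambda)u_w .
\]
By (\ref{CT}) we have $\nabla w^\pm\in\mathcal{K}$, so $f_w\in\cL_\gamma$. A solution $u\in\cV(\cL_{-\gamma})$ of (\ref{P}) with $f\in\cL_\gamma$ satisfies $Lu=\mu Bf\in\cL_\gamma$. Hence $u\in u_w+\cV(\cL_\gamma)$ for a unique $w$, the \emph{wave part} of $u$.

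The symmetry of $B$ gives $(\Delta u,\mathbf{u})=(u,\Delta\mathbf{u})$ for $u\in\cV(\cL_\gamma)$ and $\mathbf{u}\in\cV(\cL_{-\gamma})$. For two solutions with wave parts $w$ and $\mathbf{w}$, a direct computation then yields
\begin{equation}\label{q}
(\Delta u,\mathbf{u})-(u,\Delta\mathbf{u})=q(w,\mathbf{w}):=\sum_\pm\int(\chi_\pm^2)'\big(\overline{\mathbf{w}^\pm}\,\partial_1w^\pm-w^\pm\,\overline{\partial_1\mathbf{w}^\pm}\big)dx .
\end{equation}
This is the symplectic form used in \cite{CDN}, and $-iq(w,w)$ is twice the outgoing energy flux. By (\ref{q}), $q$ does not depend on the cut-offs and is thus invariant under horizontal shifts.

\begin{theorem}\label{Tgap}
Let $\lambda\notin\sigma^\circ$ and let $\gamma>0$ be small. If $\lambda$ is not an eigenvalue of $A^+$ or $A^-$, then the Hermitian form $-iq$ on $\fW$ is non-degenerate and has signature $(n,n)$ for some $n\geq0$. For any $n$-dimensional subspace $\fW^{out}$ on which it is positive definite, the operator
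\[
-\Delta-\lambda:\ \cV(\cL_\gamma)\oplus\{u_w:w\in\fW^{out}\}\to\cL_\gamma(\Omega)
\]
is Fredholm of index zero. Its kernel is $\ker(A-\lambda)$ and its range is given by (\ref{comp}).

If $\lambda$ is an eigenvalue of $A^+$ or $A^-$, then no finite-dimensional extension of $-\Delta-\lambda:\cV(\cL_\gamma)\to\cL_\gamma(\Omega)$ is Fredholm.
\end{theorem}

\pf By Lemmas \ref{Lred} and \ref{Lasy}(a), the range of the problem in each of the spaces $\cL_{\pm\gamma}(\Omega)$ is the annihilator of the kernel in the other one. A trapped mode has zero wave part by Lemma \ref{Lasy}(b). So the kernel in $\cL_\gamma$ is $\ker(A-\lambda)$.

Let $\mathcal{S}\subset\fW$ consist of the wave parts $w_z$ of all solutions $z\in\cL_{-\gamma}$ of the homogeneous problem. Then $w\in\mathcal{S}$ if and only if $f_w$ lies in the image of $\cV(\cL_\gamma)$, that is, $(f_w,z)=0$ for all such $z$. By (\ref{q}), $(f_w,z)=-q(w,w_z)$. Thus $\mathcal{S}$ coincides with its $q$-orthogonal complement.

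Apply this conclusion to $\Omega^+$ in place of $\Omega$. There $\mathcal{S}$ is the diagonal of $\fW^+\oplus\fW^+$. If $w^+$ is a null vector of the term with the sign $+$ in (\ref{q}), then $(w^+,0)$ belongs to this diagonal, and so $w^+=0$. The same argument works for $\Omega^-$. Hence $q$ is non-degenerate, its signature is $(n,n)$ with $n=\dim\mathcal{S}$, and $\fW=\fW^{out}\oplus\mathcal{S}$.

If $f$ satisfies (\ref{comp}), there is a solution in $\cL_{-\gamma}$. Subtracting a solution of the homogeneous problem puts its wave part into $\fW^{out}$. Condition (\ref{comp}) is necessary by (\ref{q}), and the kernel is $\ker(A-\lambda)$ because $\mathcal{S}\cap\fW^{out}=0$.

Now let $\lambda$ be an eigenvalue of, say, $A^+$. Then $I+S^+(\zeta)$ is non-invertible on a real set of positive measure, and hence in a whole strip. Take $\zeta$ with $\Im\zeta=\gamma$ and $0\ne U\in\ker L^+(\zeta)$. Since $U=-\mathcal{R}(\zeta)W^+(\zeta)U$, it decays exponentially in $\alpha_2$ at a rate independent of the small number $\gamma$. For $0\neq\chi\in C_c^\infty(\mathbb{R})$, the functions $\chi((\alpha_1-k^2)/k)e^{i\zeta\alpha_1}U$, normalized in $\cL_\gamma$, tend weakly to zero as $k\to\infty$, while their images under $L$ tend to zero in norm. So $L$ is not Fredholm in $\cL_\gamma$, and Lemma \ref{Lred} completes the proof. $\boxtimes$

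\bigskip

For small weight exponents, the main theorem of \cite{CDN} is a special case of Theorem \ref{Tgap} with $n=1$. We finally check that the two radiation conditions agree where both apply.

\begin{proposition}
Let $\lambda\notin\sigma^\circ\cup\Theta$ and $f\in\cL_\gamma(\Omega)$, with $\gamma$ and $s$ small. A solution $u\in\cV(\cL_{-\gamma})$ of (\ref{P}) belongs to $X_s$ if and only if $w^\pm$ are sums of guided waves with $\pm p_1>0$.
\end{proposition}

\pf Near a real $\zeta_0$, the eigenvalues of $B^\pm(\zeta)$ close to $\mu$ form finitely many analytic branches $m_k(\zeta)$ with analytic projections $E_k(\zeta)$, by Rellich's theorem \cite[Ch.~VII]{Ka}. If $m_k(\zeta_0)=\mu$, then $m_k'(\zeta_0)$ is the flux of a unit guided wave and is not zero. In particular, $\lambda$ is not an eigenvalue of $A^\pm$.

Let $u\in X_s$. After subtracting a trapped mode, $u$ is the limit of $u_\varepsilon=(A-\lambda-i\varepsilon)^{-1}f$. Put $\nu=-(\lambda+i\varepsilon+1)^{-1}$. The argument leading to (\ref{F}) shows that $F_\varepsilon=(B^+-\nu)P_+u_\varepsilon$ converges to $F$ in $\cL_\gamma$. Since $P_+u_\varepsilon\in L^2$,
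\[
P_+u_\varepsilon=\frac1{2\pi}\int e^{i\zeta\alpha_1}(B^+(\zeta)-\nu)^{-1}\widehat F_\varepsilon(\zeta)\,d\zeta ,
\]
where the integral is taken over a real period. Shift the contour to $\Im\zeta=\gamma$. The shifted integral converges to the function $\widetilde u$ from Lemma \ref{Lasy}(c). The poles come from the terms $E_k(\zeta)/(m_k(\zeta)-\nu)$ and lie in the upper half-plane exactly when $m_k'(\zeta_0)>0$. So $w^+$, the limit of the sum of the residue terms, is a sum of guided waves with $p_1>0$. The argument for $w^-$ is symmetric.

Conversely, let the wave part of $u$ have this form. By shift invariance, waves with different $\zeta$ are $q$-orthogonal. For a guided wave in $\Omega^\pm$, formula (\ref{flux}) gives $-iq=\pm\mu^{-2}p_1$. Since $\lambda$ is regular, $-iq$ is positive definite on the span of the waves in question. By (\ref{q}), $f$ satisfies (\ref{comp}), so there is a solution $u_0\in\cV(X_s)$. The wave part of $u-u_0$ lies both in this span and in $\mathcal{S}$, and is therefore zero. Thus $u-u_0$ is a trapped mode and $u\in X_s$. $\boxtimes$

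\subsection{Limits of the generalization}

The case $\Omega=\mathbb{R}^2$ shows that the exponent $1/2$ in Theorem \ref{Tlap} cannot be lowered. It also shows that thresholds cannot be dispensed with, since the free resolvent has a logarithmic singularity at $\lambda=0$.

Nor can the assumption that the inclusions are parallel simply be dropped. Let $l_1=l_2=1/2$ and $\Omega^\circ=\{x:x_1+x_2\notin\mathbb{Z}\}$, so that $\sigma^\circ=[2\pi^2,\infty)$. Remove the two closed positive coordinate semi-axes from $\Omega^\circ$. The resulting set has the bounded components
\[
\omega_n=\{x:\ x_1,x_2>0,\ n<x_1+x_2<n+1\},\qquad n=1,2,\dots
\]
For $0\neq\chi\in C_c^\infty(-1,1)$ and $k\in\mathbb{R}$, the function
\[
u_n(x)=\sin(\pi(x_1+x_2))\,e^{ik(x_1-x_2)}\chi((x_1-x_2)/n),\qquad x\in\omega_n,
\]
vanishes on $\partial\omega_n$ and satisfies $\|(\Delta+2\pi^2+2k^2)u_n\|\le Cn^{-1}\|u_n\|$. Hence $\omega_n$ has a Dirichlet eigenvalue within $C/n$ of $2\pi^2+2k^2$. The eigenvalues of the whole problem are thus dense in $\sigma^\circ$, and Theorem \ref{Tmain}(c) fails at every point of the band.

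Three questions are not settled here. The medium in this example is disconnected, and we do not know what happens for non-parallel inclusions in a connected one. We do not know whether $\Theta$ can have finite accumulation points in $\sigma^\circ$. Finally, the flat bands excluded in Theorem \ref{Tgap} can be produced by a row of closed cavities, but we have not ruled them out for connected perforated domains. For media without holes a result of this kind is proved in \cite{HR}.

\end{document}
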